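\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\dl{\delta}
\def\s{\sigma}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\diam{\operatorname{diam}}
\def\dis{\operatorname{dis}}
\def\sep{\operatorname{sep}}

\begin{document}
\title{Local Rigidity of Gromov--Hausdorff Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compact metric space can be reconstructed from the geometry of the Gromov--Hausdorff space around it. A ball of radius $Cr$, regarded as an abstract pointed metric space, determines the metric of its center truncated at level $r$. The reconstruction is Lipschitz stable, and all constants are absolute. Consequently, a compact length space is determined by the infinitesimal geometry of the Gromov--Hausdorff space at the corresponding point, and a bi-Lipschitz homeomorphism between open subsets whose constant is close to $1$ preserves the bi-Lipschitz type of every compact metric space. We also classify the germs of isometries between open subsets. In particular, such an isometry is the identity as soon as its domain is connected and contains one connected space.
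\end{abstract}

\section*{Introduction}

This paper concerns the local geometry of the Gromov--Hausdorff space $\cM$. Its points are the isometry classes of nonempty compact metric spaces, and its metric is the Gromov--Hausdorff distance $d_{GH}$, see~\cite{BBI}.

S.~Iliadis and N.~Schweber conjectured that the identity is the only isometry of $\cM$ onto itself. A proof was outlined by G.~Lowther~\cite{MO} and completed by A.~Ivanov and A.~Tuzhilin~\cite{IT}. Behind this theorem stands a broader question: \emph{how much does the geometry of $\cM$ near a point know about the space which this point represents?} The proof in~\cite{IT} does not address it, because it is global: it starts by recognizing the one-point space and the rays of equilateral spaces in $\cM$.

The known local results show flexibility. Small balls of equal radii around any two $n$-point spaces in general position are isometric, and for $n\ge3$ they have nontrivial symmetries~\cite{ITloc}. Such centers are dense in $\cM$. Recently Y.~Ishiki~\cite{Ishiki} proved that $\cM$ is homeomorphic to the Hilbert space $\ell^2$, so the topology of $\cM$ does not distinguish its points at all. In the other direction, a ball determines its compact center when the ball is given as a subset of the Gromov--Hausdorff class~\cite{Centres}. We use only the distances within the ball, and allow them to be known approximately.

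For $r>0$ let $X\wedge r$ be the space $X$ with the truncated metric $\min\{|xx'|,r\}$. It is bi-Lipschitz equivalent and locally isometric to $X$.

\begin{mainthm}
There is an absolute constant $C$ with the following property. Let $X,Y\in\cM$, $r>0$, and $\e\ge0$. Suppose that the closed balls of radius $Cr$ in $\cM$ centered at $X$ and $Y$ admit a correspondence of distortion at most $\e$ which matches the centers. Then
$$
d_{GH}(X\wedge r,\,Y\wedge r)\le C\e.
$$
\end{mainthm}

The truncation cannot be omitted, by~\cite{ITloc}. The linear dependence on $\e$ cannot be improved: since $\cM$ is geodesic~\cite{INT}, the two balls always admit such a correspondence with $\e=2d_{GH}(X,Y)$.

We derive three consequences. The first one is an analogue of Royden's theorem~\cite{Royden}, which recovers a Riemann surface from the infinitesimal geometry of the Teichm\"uller space.

\begin{thmA}
Let $X$ and $Y$ be compact length spaces. Suppose that, for some sequence $r_m\to0$, the balls of radius $r_m$ in $\cM$ around $X$ and $Y$ admit correspondences of distortion $o(r_m)$ matching the centers. Then $X$ and $Y$ are isometric.
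\end{thmA}

The second one resembles the nonlinear Banach--Stone theorem of Jarosz~\cite{Jarosz}. It contrasts with~\cite{Ishiki}, according to which a homeomorphism of $\cM$ can take any compact metric space to any other.

\begin{thmB}
There are absolute constants $\theta_0>0$ and $C_1$ with the following property. Let $f\colon U\to V$ be a bijection between open subsets of $\cM$ such that $f$ and $f^{-1}$ are $(1+\theta)$-Lipschitz, where $0\le\theta\le\theta_0$. Then every $X\in U$ is bi-Lipschitz homeomorphic to $f(X)$. More precisely, $X\wedge r_0$ and $f(X)\wedge r_0$ are $(1+C_1\theta)$-bi-Lipschitz homeomorphic for some $r_0>0$. If $U=V=\cM$, then this holds without truncation.
\end{thmB}

Our method needs $\theta$ to be small, and we do not know whether all bi-Lipschitz homeomorphisms of $\cM$ preserve bi-Lipschitz types.

The third consequence describes all local isometries of $\cM$. By a \emph{shear\/} of $X$ we mean the following change of its metric: split $X$ into finitely many clopen parts, keep the distances inside the parts, and replace the distances between the $i$th and the $j$th part by $\s_{ij}|xx'|+c_{ij}$, where $\s_{ij}=\pm1$ and $c_{ij}\in\R$. A shear is \emph{admissible\/} if it respects the isometries and the degenerate triangles of $X$, see Definition~\ref{dfn:adm}. The isometries constructed in~\cite{ITloc} come from shears of finite spaces with all $\s_{ij}=1$.

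\begin{thmC}
The germs at $X\in\cM$ of isometries between open subsets of $\cM$ are in one-to-one correspondence with the admissible shears of $X$. In particular, if $U\subset\cM$ is open, connected, and contains a connected space, then every isometry of $U$ onto an open subset of $\cM$ is the identity.
\end{thmC}

The case $U=\cM$ contains the theorem of~\cite{IT}, which we do not use.

The main difficulty is to count the points of a space from the local geometry of $\cM$, with an error independent of their number. We do it in Section~\ref{sec:count} by counting the independent ways in which a space can be blown up; the configuration used there is modeled on the standard example from the dimension theory of posets~\cite{DM}. Once points can be counted, we can mark them by replacing them with clusters of different cardinalities, a device which appears in~\cite{ITloc} for another purpose. Section~\ref{sec:clusters} shows that the marks are preserved, and Section~\ref{sec:completion} uses them to recover the distances. Theorems A, B, and C are proved in Sections~\ref{sec:lip} and~\ref{sec:isom}.

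\section{Basic Definitions and Preliminary Results}

\subsection{Correspondences}

The distance between points $x$ and $x'$ of a metric space is written as $|xx'|$, and $\#X$ is the cardinality of $X$. For finite $X$ let $\sep X$ be the least distance between distinct points. We put $\N=\{1,2,\ldots\}$.

A \emph{correspondence\/} between $X$ and $Y$ is a subset of $X\times Y$ which projects onto both factors; $\cR(X,Y)$ is the set of all of them. The \emph{distortion\/} $\dis R$ of a set $R\subset X\times Y$ is the supremum of $\bigl||xx'|-|yy'|\bigr|$ over $(x,y),(x',y')\in R$. Distortion is subadditive under composition. For $X,Y\in\cM$ put
$$
D(X,Y)=2d_{GH}(X,Y)=\min\bigl\{\dis R:R\in\cR(X,Y)\bigr\},
$$
see~\cite{BBI,IIT}. Correspondences attaining the minimum are called \emph{optimal}. \textbf{From now on $\cM$ carries the metric $D$}, and $B_r(X)$ is the closed ball in this metric. If $Y$ is a $\dl$-net in $X$, then $D(X,Y)\le2\dl$, so finite spaces are dense in $\cM$. Also $D(X\wedge r,Y\wedge r)\le\min\{D(X,Y),r\}$. The next lemma follows directly from the definition of distortion.

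\begin{lem}\label{lem:bij}
Let $X$ be finite, $R\in\cR(X,Y)$, and $\dis R<\sep X$. Then the sets $R(x)$, $x\in X$, are pairwise disjoint. If, moreover, $\#Y\le\#X$, then $R$ is a bijection.
\end{lem}

A pseudometric $\rho$ on a finite set $V$ represents a space $\Pi(\rho)\in\cM$, obtained by identifying points at zero distance. We have $D(\Pi(\rho),\Pi(\rho'))\le\|\rho-\rho'\|$, where $\|\cdot\|$ is the maximum norm. We use two operations on pseudometrics, and in particular on finite metric spaces:
\begin{itemize}
\item $\rho+u$ is obtained by adding $u$ to the distance between any two distinct elements of $V$;
\item for $k\in\N^V$ and $t\ge0$, the \emph{blow-up\/} $\rho[k,t]$ is obtained by replacing each $v\in V$ with a \emph{block\/} of $k_v$ points, the distance between distinct points over $v$ and $v'$ being $\max\{\rho(v,v'),t\}$.
\end{itemize}

\subsection{Partitions and Clusters}

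Let $\cM_n=\{X\in\cM:\#X\le n\}$. For finite $X$ let $d_n(X)$ be the least $d$ such that $X$ can be partitioned into at most $n$ sets of diameter at most $d$. If $\#X=N\ge2$, then $d_{N-1}(X)=\sep X$. The following fact is a special case of~\cite[Theorem~1.7]{MSS}.

\begin{prop}\label{prop:dn}
For finite $X$ we have $d_n(X)=\min\{D(X,Y):Y\in\cM_n\}$.
\end{prop}

\begin{proof}
A correspondence $R$ with a space from $\cM_n$ covers $X$ by at most $n$ sets of diameter at most $\dis R$. Conversely, take a partition into sets of diameter at most $d$, and define the distance between two different parts as $d$ plus the least distance between their points. This is a metric on the set of parts, and the projection onto it has distortion at most $d$.
\end{proof}

\begin{dfn}
Let $L>s$. A finite space $Z$ is \emph{$(n,s,L)$-clustered\/} if it is partitioned into $n$ nonempty sets, called \emph{clusters}, of diameter at most $s$, and points of different clusters are at least $L$ apart. Such a partition is unique. Put $\kappa=(2,4,\ldots,2^n)$. If the cardinalities of the clusters are the entries of $\kappa$, then $Z$ is called \emph{$(s,L)$-labeled}. In this case $Z_i$ denotes the cluster with $2^i$ points, and $\ell_{ij}(Z)=\diam(Z_i\cup Z_j)$ for $i\ne j$.
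\end{dfn}

\begin{rk}\label{rk:labels}
All distances between points of $Z_i$ and points of $Z_j$ lie in $[\ell_{ij}(Z)-2s,\ell_{ij}(Z)]$. Further, let two sets be partitioned into parts of cardinalities $2,4,\ldots,2^n$. If a bijection between them takes each part into a part, then it takes the $i$th part onto the $i$th part, because it is surjective and the numbers of parts are equal. We then say that it \emph{preserves labels}.
\end{rk}

\subsection{Generic Spaces}

We need a quantitative form of the generic spaces from~\cite{IT,ITgen}. A finite metric space $W$ is \emph{$r$-generic\/} if $\sep W\ge r$, if $|uv|+|vw|-|uw|\ge r$ for all distinct $u,v,w\in W$, and if every permutation of $W$ other than the identity has distortion at least $r$.

\begin{lem}\label{lem:generic}
For every pseudometric $\rho$ on a set of $n\ge6$ elements and every $r>0$ there is an $r$-generic metric $\rho'$ such that $\rho+2r<\rho'\le\rho+4r$ on all pairs of distinct elements.
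\end{lem}

\begin{proof}
Since $n\ge6$, there is a graph on this set without nontrivial automorphisms~\cite{ER}. Choose $\rho'(u,v)$ in the indicated interval to be an odd multiple of $r$ if $uv$ is an edge, and an even multiple otherwise. All triangle inequalities for $\rho'$ are strict, and only the identity preserves $\rho'$. As all values are multiples of $r$, the metric is $r$-generic.
\end{proof}

The next lemma is a version of the canonical partitions from~\cite{ITloc}.

\begin{lem}\label{lem:canon}
Let $W$ be $r$-generic and $D(W,A)<r/4$. Then the sets $A_w=R(w)$, $w\in W$, form a partition of $A$ which is the same for all $R\in\cR(W,A)$ with $\dis R<r/4$. If also $D(W,B)<r/4$, then every $S\in\cR(A,B)$ with $\dis S<r/2$ is contained in $\bigcup_wA_w\times B_w$.
\end{lem}

\begin{proof}
Let $R'\in\cR(W,B)$, $\dis R'<r/4$. The composition of $R$, $S$, and the inverse of $R'$ is a self-correspondence of $W$ with distortion less than $r$. By Lemma~\ref{lem:bij} it is a permutation, hence the identity. This proves the second statement, and the case $B=A$, $S=\mathrm{id}$ proves the first one.
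\end{proof}

We call the sets $A_w$ the \emph{pieces\/} of $A$ with respect to $W$.

\section{Invariance of the Number of Points}\label{sec:count}

\subsection{Matchings}

\begin{dfn}
Let $\e>0$. An \emph{$\e$-matching\/} is a set $\Phi$ of pairs of finite metric spaces such that $|D(X,Y)-D(X',Y')|\le\e$ for all $(X,X'),(Y,Y')\in\Phi$. The members of a pair are \emph{partners\/} of each other. A pair $(X,X')\in\Phi$ has \emph{depth at least $h$\/} if every finite space in $B_h(X)$ is the first member of a pair from $\Phi$, and every finite space in $B_h(X')$ is the second member of a pair from $\Phi$.
\end{dfn}

The definition is symmetric, so every statement about $\Phi$ also applies to $\Phi^{-1}$. If $(X,X')$ has depth at least $h$, $(Y,Y')\in\Phi$, and $D(X,Y)\le a$, then $(Y,Y')$ has depth at least $h-a-\e$.

Throughout the paper, $O(a)$ denotes a quantity bounded by an absolute constant times $a$. A hypothesis ``depth $\gg a$'' means that the depth is at least $Ka$ for a sufficiently large absolute constant $K$, which may vary from one statement to another. In the proof of such a statement, all auxiliary spaces lie within $O(a)$ of the given pair. Hence they have partners, and the resulting pairs are deep enough for the earlier statements to apply. No constant depends on the cardinalities of the spaces.

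In Sections~\ref{sec:count}--\ref{sec:completion}, $\Phi$ is an $\e$-matching.

\subsection{Partners of Generic Spaces}

\begin{lem}\label{lem:swell}
Let $(W,X)\in\Phi$ have depth at least $r$, let $W$ be $r$-generic, and let $0<s\le r/10-2\e$. Suppose that $(A,Y)\in\Phi$ and that there is a surjection $p\colon Y\to X$ such that
\begin{equation}\label{eq:swell}
|p(y)p(y')|\le|yy'|\le\max\bigl\{|p(y)p(y')|,\,s\bigr\}\quad\text{for all }y,y'\in Y.
\end{equation}
Then $D(W,A)\le s+\e$, and $\bigl||aa'|-|uw|\bigr|\le2\e$ for all distinct $u,w\in W$ and all $a\in A_u$, $a'\in A_w$.
\end{lem}

\begin{proof}
The first inequality holds because $D(X,Y)\le s$. Let $T$ be one of the two metric spaces $W\pm s$, and let $T'$ be its partner. Then $D(X,T')\le s+\e$. Compose an optimal correspondence between $X$ and $T'$ with $p$. If $y,y'\in Y$ correspond to $z,z'\in T'$, then~\eqref{eq:swell} gives
$$
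|zz'|-|yy'|\le|zz'|-|p(y)p(y')|\le s+\e,\qquad
|yy'|-|zz'|\le\max\bigl\{|p(y)p(y')|-|zz'|,\,s\bigr\}\le s+\e.
$$
Thus $D(Y,T')\le s+\e$ and $D(A,T)\le s+2\e$. The pieces of $T$ are its points, so Lemma~\ref{lem:canon} yields $\bigl||aa'|-(|uw|\pm s)\bigr|\le s+2\e$. The two signs together give the result.
\end{proof}

\begin{lem}\label{lem:gap}
Let $(W,X)\in\Phi$ have depth at least $r\ge1000\e$, and let $W$ be $r$-generic. Then $X$ contains a $4\e$-net whose points are more than $r/100$ apart.
\end{lem}

\begin{proof}
Let $a_k$ be the maximum of $\sep S$ over the $k$-point subsets $S\subset X$, with $a_1=\infty$ and $a_k=0$ for $k>\#X$. It suffices to show that $a_k\le r/100$ implies $a_k\le4\e$. Indeed, for the largest $k$ with $a_k>r/100$, a subset realizing $a_k$ is then a $4\e$-net.

Let $0<a=a_k\le r/100$. Let $Y$ be the set $X$ with the metric $\max\bigl\{|xx'|,\min\{3|xx'|,3a\}\bigr\}$. Let $Z\subset X$ be a maximal subset whose points are more than $a$ apart. Both spaces lie within $2a$ of $X$. The space $Y$ contains $k$ points at mutual distances at least $3a$, whereas $\#Z<k$. Hence $D(Y,Z)\ge3a$.

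Let $A$ and $B$ be partners of $Y$ and $Z$. They lie within $2a+\e$ of $W$. The space $Y$ satisfies~\eqref{eq:swell} with $s=3a$, so the distances between different pieces of $A$ are within $2\e$ of those in $W$. Therefore $\bigcup_wA_w\times B_w$ has distortion at most $2a+3\e$. We get $3a\le D(Y,Z)\le2a+4\e$, as required.
\end{proof}

\subsection{The Counting Argument}

\begin{thm}\label{thm:count}
Let $n\ge6$, and let $(Z,Z')\in\Phi$ have depth $\gg\e$. If $\#Z\le n$, then $d_n(Z')=O(\e)$.
\end{thm}

\begin{proof}
Put $t=2000\e$, $s=10t$, and $r=20s$. By Lemma~\ref{lem:generic}, there is an $r$-generic $n$-point space $W$ with $D(Z,W)\le4r$. Let $X$ be its partner. We show that $X$ does not contain $n+1$ points at mutual distances at least $2s$. Then $d_n(X)\le4s$, and $d_n(Z')\le4s+4r+\e$ by Proposition~\ref{prop:dn}.

Suppose that $x_1,\ldots,x_m\in X$ are such points, $m=n+1$.

(1) \emph{A configuration near $X$.} Put $K_j=(\#X+1)^{m+1-j}$ for $1\le j\le m+1$. For $1\le i,j\le m$ define $k^i,l^j\in\N^X$ to be $1$ outside $\{x_1,\ldots,x_m\}$, and put
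$$
k^i(x_p)=\begin{cases}K_i,&p\le i,\\ 1,&p>i,\end{cases}
\qquad
l^j(x_p)=\begin{cases}K_p,&p\ne j,\\ K_{j+1},&p=j.\end{cases}
$$
Then $k^i\le l^j$ whenever $i\ne j$. Let $Y_i=X[k^i,s]$, and let $T_j$ be the $t$-generic space obtained from the pseudometric $X[l^j,0]$ by Lemma~\ref{lem:generic}. We claim that
\begin{equation}\label{eq:config}
D(Y_i,T_j)\le s-2t\quad\text{for }i\ne j,\qquad D(Y_j,T_j)\ge s.
\end{equation}
For $i\ne j$, map each block of $T_j$ onto the corresponding block of $Y_i$. The distance between distinct points of $T_j$ over $x$ and $x'$ exceeds $|xx'|$ by an amount from $(2t,4t]$. The distance between their images exceeds $|xx'|$ by an amount from $[0,s]$. This gives the first inequality.

If the second inequality fails, then there is a map $Y_j\to T_j$ of distortion less than $s$. It is injective, since $\sep Y_j\ge s$. The images of the blocks over $x_1,\ldots,x_j$ have $K_j$ points each and are more than $s$ apart, so no block of $T_j$ meets two of them. Hence one of these images avoids the blocks over $x_1,\ldots,x_{j-1}$. But the other blocks of $T_j$ contain at most $\#X\cdot K_{j+1}<K_j$ points altogether. This proves~\eqref{eq:config}.

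(2) \emph{There is no such configuration near $W$.} Let $A^i$ be a partner of $Y_i$. By Lemma~\ref{lem:gap} applied to $\Phi^{-1}$, a partner of $T_j$ contains a $4\e$-net $B^j$ with $\sep B^j>20\e$. Passing to the net moves the partner by at most $8\e$. Thus $D(W,A^i)\le s+\e$, $D(W,B^j)\le5t$, and
\begin{equation}\label{eq:config2}
D(A^i,B^j)\le s-t\quad\text{for }i\ne j,\qquad D(A^j,B^j)\ge s-9\e.
\end{equation}
For each $w\in W$ choose an index $j(w)$ minimizing the cardinality of the piece $B^j_w$. Since $m>n$, some index $i$ differs from all the $j(w)$. By~\eqref{eq:config2} and Lemma~\ref{lem:canon}, the piece $A^i_w$ is covered by $\#B^{j(w)}_w\le\#B^i_w$ nonempty sets of diameter at most $s-t$. Repeating some of these sets if necessary, index them by the points of $B^i_w$. Doing so for every $w$, we get a correspondence $R\in\cR(A^i,B^i)$.

Let $(a,b),(a',b')\in R$. If $b=b'$, then $|aa'|\le s-t$. If $b\ne b'$ lie in one piece, then $|aa'|\le s+\e$ and $20\e<|bb'|\le5t$. If they lie in different pieces, then $\bigl||aa'|-|bb'|\bigr|\le2\e+5t$ by Lemma~\ref{lem:swell}, which applies to $Y_i$. Hence $\dis R\le s-19\e$, contrary to~\eqref{eq:config2}.
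\end{proof}

Call a partner $Y'$ of $Y$ \emph{good\/} if $\#Y'\le\max\{\#Y,6\}$. Define the \emph{good depth\/} of a pair in the same way as its depth, but require all finite spaces in the two balls to have good partners.

\begin{cor}\label{cor:good}
Every $\e$-matching $\Phi$ is contained in an $O(\e)$-matching $\Phi_1$ such that each pair of depth at least $h$ in $\Phi$ has good depth at least $h-O(\e)$ in $\Phi_1$.
\end{cor}

\begin{proof}
Let $K\e$ be the bound from Theorem~\ref{thm:count}. Let $\Phi_1$ consist of the pairs of finite spaces whose members are within $K\e$ of the respective members of some pair from $\Phi$. Now apply Theorem~\ref{thm:count} and Proposition~\ref{prop:dn} to $\Phi$ and $\Phi^{-1}$.
\end{proof}

\section{Invariance of Clusters}\label{sec:clusters}

From now on, all partners that we choose are good.

\begin{lem}\label{lem:dn}
Let $(Z,Z')\in\Phi$ have good depth at least $h>\e$. Then for every $n\ge6$
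$$
\bigl|\min\{d_n(Z),h\}-\min\{d_n(Z'),h\}\bigr|\le\e.
$$
If $\#Z\ge7$, $\sep Z>\e$, and $Z'$ is a good partner, then $\#Z'=\#Z$ and $\sep Z'\ge\min\{\sep Z,h\}-\e$.
\end{lem}

\begin{proof}
If $d_n(Z)\le h$, then a point of $\cM_n$ nearest to $Z$ has a partner in $\cM_n$, so $d_n(Z')\le d_n(Z)+\e$. By symmetry we get the first statement. For the second one, take $n=\#Z-1$.
\end{proof}

\begin{prop}\label{prop:clusters}
Let $n\ge7$, $s\ge100\e$, and $L\ge5s$. Let $Z$ be $(n,s,L)$-clustered, $\sep Z\ge5\e$, let $Z'$ be a good partner of $Z$, and let $(Z,Z')$ have good depth $\gg L$. Then $Z'$ is $(n,s+\e,L-3s)$-clustered, and its clusters have the same cardinalities as those of $Z$, up to order.
\end{prop}

\begin{proof}
(1) \emph{Existence of clusters.} By Lemma~\ref{lem:dn}, we have $\#Z'=\#Z$, $\sep Z'\ge4\e$, $d_n(Z')\le s+\e$, and $d_{n-1}(Z')\ge L-\e$. So a partition realizing $d_n(Z')$ has exactly $n$ parts, and the union of any two parts has diameter at least $L-\e$. Hence points of different parts are at least $L-\e-2(s+\e)\ge L-3s$ apart.

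(2) \emph{Deformation.} Consider two $(n,s,5s)$-clustered metrics on one set, with the same clusters and with $\sep\ge5\e$. Suppose that the segment between them stays within $O(s)$ of $Z$. Divide the segment into steps of norm at most $\e$, and choose a good partner at each intermediate division point and at each end. Part (1) applies to all these pairs. Consecutive partners are at distance at most $2\e$, so by Lemma~\ref{lem:bij} they are related by a bijection of distortion at most $2\e$. It takes clusters onto clusters. Thus any good partners of the two ends have the same cardinalities of clusters.

(3) \emph{A generic pair.} Put $r=10s$. Choose one point in each cluster of $Z$, and apply Lemma~\ref{lem:generic} to this subspace to get a $20r$-generic space $W_0$. A good partner of $W_0$ lies in $\cM_n$, so there is an $r$-generic $n$-point space $W'$ within $4r$ of it. Let $W$ be a good partner of $W'$, so that $(W,W')\in\Phi$. Then $D(W_0,W)\le5r$, and by Lemma~\ref{lem:bij} this distance is realized by a bijection. Hence $W$ is $r$-generic as well. Let $k^0\in\N^W$ list the cardinalities of the clusters of $Z$. We can view $W[k^0,s]$ as a metric on the set $Z$ which differs from the given one by $O(s)$. By (2), it suffices to find the cardinalities of the clusters for a good partner of $W[k^0,s]$. These clusters are its pieces with respect to $W'$.

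(4) \emph{An order isomorphism.} For $k\in\N^W$ let $\Omega_k$ be the set of finite spaces $T$ such that $D(W,T)\le2s$, $\sep T\ge5\e$, and $\#T_w=k_w$ for all $w$. Any two members of $\Omega_k$ can be viewed as metrics on one set with the same pieces, and then the segment between them stays in $\Omega_k$. Their partners lie within $2s+\e<r/4$ of $W'$, and the bijections from (2) preserve pieces by Lemma~\ref{lem:canon}. So the cardinalities of the pieces of a good partner of $T\in\Omega_k$ form a vector $g(k)\in\N^{W'}$ depending only on $k$. In the same way, $\Phi^{-1}$ defines a map $g'\colon\N^{W'}\to\N^W$.

Let $T=W[k,s]$, and let $T'$ be its good partner. Then $\#T'=\#T$, $\sep T'\ge s-\e$, and $D(W',T')\le s+\e$. Hence the pair $(T,T')$ can be used to compute $g'(g(k))$, and $g'(g(k))=k$. By symmetry, $g$ and $g'$ are mutually inverse.

Replace one point of $T_w$ by a block of two points at distance $5\e$. The resulting space lies in $\Omega_{k+e_w}$, where $e_w$ is the coordinate vector. Its good partner is within $6\e<\sep T'$ of $T'$. By Lemmas~\ref{lem:bij} and~\ref{lem:canon}, $g(k)\le g(k+e_w)$. The same holds for $g'$, so $g$ is an isomorphism of the coordinatewise orders.

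The elements of $\N^W$ with exactly one immediate predecessor are $(1,\ldots,1)+p\,e_w$, $p\in\N$. They form $n$ mutually incomparable chains, and every element is the supremum of those of them lying below it. Therefore $g$ only permutes the coordinates, and the proof is complete.
\end{proof}

\section{Completion of the Proof of Main Theorem}\label{sec:completion}

In this section labeled spaces have $n\ge8$ clusters.

\subsection{Distances between Labeled Clusters}

\begin{lem}\label{lem:short}
Let $s\ge100\e$, let $Z$ be $(s,100s)$-labeled with $\sep Z\ge s/2$, and let $Z'$ be its good partner. Suppose that $(Z,Z')$ has good depth $\gg s$. If $\ell_{ij}(Z)\le500s$, then $\ell_{ij}(Z')\le\ell_{ij}(Z)+O(\e)$.
\end{lem}

\begin{proof}
Let $\rho$ be the metric of $Z$ and $\tau=\ell_{ij}(Z)-10s$. In the complete graph on $Z$ with edge lengths $\rho$, shorten all edges between $Z_i$ and $Z_j$ by $\tau$. Their new lengths lie in $[8s,10s]$. Let $\rho^*$ be the shortest path metric. Any two points of $Z_i\cup Z_j$ are now joined by an edge of length at most $10s$, so a shortest path contains at most one shortened edge. Hence $\|\rho-\rho^*\|\le\tau$. The distances inside the clusters are unchanged, those between $Z_i$ and $Z_j$ lie in $[8s,10s]$, and those between any other two clusters are still at least $100s$.

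Divide the segment from $\rho$ to $\rho^*$ into $2000$ equal steps, each of norm at most $\tau/2000\le s/4$. The division points are $(s,8s)$-labeled. Choose their good partners, starting with $Z'$ and ending with a partner $Z^*$ of $\Pi(\rho^*)$. By Proposition~\ref{prop:clusters} and Lemma~\ref{lem:dn}, these partners are $(s+\e,5s)$-labeled and have $\sep\ge s/2-\e$. An optimal correspondence between consecutive ones has distortion at most $\tau/2000+\e$, so it is a bijection preserving labels. Thus
$$
\ell_{ij}(Z')\le\ell_{ij}(Z^*)+\tau+2000\e.
$$

The metric $\rho^*$ is also $(n-1,10s,100s)$-clustered, and one of these coarser clusters has $2^i+2^j$ points. By Proposition~\ref{prop:clusters}, $Z^*$ is $(n-1,10s+\e,70s)$-clustered and has a coarser cluster of this cardinality. That cluster is a union of some of the sets $Z^*_p$, so it is $Z^*_i\cup Z^*_j$. Hence $\ell_{ij}(Z^*)\le10s+\e$.
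\end{proof}

The next lemma passes from a large scale to a small one in a single step. This keeps the errors from accumulating.

\begin{lem}\label{lem:jump}
Let $t\ge100\e$ and $u>0$, and let $(Z,Z')\in\Phi$ have good depth $\gg u+t$. Suppose that both $Z$ and $Z'$ are $(t+\e,7t)$-labeled with $n$ clusters and have $\sep\ge t-\e$. Let $T'$ be a good partner of $Z+u$. Suppose that $T'$ is partitioned into sets $T'_i$ of cardinalities $2^i$, $1\le i\le n$, and that points of different sets are at least $u+2t$ apart. Then
$$
\ell_{ij}(Z')\ge\diam(T'_i\cup T'_j)-u-\e.
$$
\end{lem}

\begin{proof}
We have $D(Z',T')\le u+\e$, while $\sep T'\ge u+t-2\e$ by Lemma~\ref{lem:dn}. So an optimal correspondence is a bijection. It takes each cluster of $Z'$ to a set of diameter at most $u+t+2\e$, hence into one of the $T'_i$. By Remark~\ref{rk:labels}, it preserves labels, and the inequality follows.
\end{proof}

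\subsection{Separated Spaces}

\begin{prop}\label{prop:separated}
Let $r\ge10^6\e$, and let $(X,X')\in\Phi$ have good depth $\gg r$. If $\#X\ge8$ and $\sep X\ge r$, then $D(X\wedge2r,X'\wedge2r)=O(\e)$.
\end{prop}

\begin{proof}
Put $t=100\e$, $s=r/200$, and $u=s-2t$. Number the points of $X$, put $Z=X[\kappa,t]$, and let $Z'$ be a good partner of $Z$. By Proposition~\ref{prop:clusters} and Lemma~\ref{lem:dn}, both spaces are $(t+\e,199s)$-labeled and have $\sep\ge t-\e$.

For the same reasons, a good partner $T'$ of $T=Z+u$ is $(s,100s)$-labeled and has $\sep T'\ge s/2$. Lemma~\ref{lem:short}, applied to the pair $(T',T)\in\Phi^{-1}$, gives
$$
\ell_{ij}(T')\ge\min\{\ell_{ij}(Z)+u,\,500s\}-O(\e).
$$
By Lemma~\ref{lem:jump}, $\ell_{ij}(Z')\ge\min\{\ell_{ij}(Z),2r\}-O(\e)$. We have used only properties shared by $Z$ and $Z'$, so the same holds with these spaces interchanged. By Remark~\ref{rk:labels}, a bijection $Z\wedge2r\to Z'\wedge2r$ preserving labels has distortion $O(\e)$. Finally, $D(X,Z)\le t$ and $D(X',Z')\le t+\e$.
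\end{proof}

\subsection{Arbitrary Spaces}

\begin{prop}\label{prop:general}
If $(X,X')\in\Phi$ has good depth $\gg r$, then $D(X\wedge r,X'\wedge r)=O(\e)$.
\end{prop}

\begin{proof}
Let $t=K\e$ be the bound from Proposition~\ref{prop:separated}, with $K\ge100$. We may assume that $r\ge10^6t$, because the distance in question is at most $r$. Represent $X$ by a pseudometric $\rho$ on $\{1,\ldots,n\}$, $n\ge8$. Put $Z=(\rho+10t)[\kappa,t]$, and let $Z'$ be its good partner. Both spaces are $(t+\e,7t)$-labeled and have $\sep\ge t-\e$.

Let $T'$ be a good partner of $T=Z+r$. By Proposition~\ref{prop:separated} and Lemma~\ref{lem:bij}, there is a bijection $T\wedge2r\to T'\wedge2r$ of distortion at most $t$. Let $T'_i$ be the image of $Z_i$. Points of different sets $T'_i$ are at least $r+6t$ apart, and
$$
\diam(T'_i\cup T'_j)\ge\min\{\ell_{ij}(Z)+r,\,2r\}-t.
$$
Lemma~\ref{lem:jump} with $u=r$ gives $\ell_{ij}(Z')\ge\min\{\ell_{ij}(Z),r\}-t-\e$. Again $Z$ and $Z'$ can be interchanged, so $D(Z\wedge r,Z'\wedge r)=O(\e)$. Finally, $D(X,Z)\le10t$ and $D(X',Z')\le10t+\e$.
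\end{proof}

The following statement contains Main Theorem.

\begin{thm}\label{thm:main}
There is an absolute constant $C\ge1$ with the following property. Let $\Psi\subset\cM\times\cM$ have distortion at most $\e\ge0$, let $(X,Y)\in\Psi$, and let the two projections of $\Psi$ contain $B_{Cr}(X)$ and $B_{Cr}(Y)$, respectively. Then $D(X\wedge r,Y\wedge r)\le C\e$.
\end{thm}

\begin{proof}
We may assume that $0<\e\le r$: the case $\e>r$ is trivial, and the case $\e=0$ follows by passing to the limit. Consider all pairs of finite spaces whose members are within $\e$ of the respective members of some pair from $\Psi$. They form a $5\e$-matching. A pair $(X_1,Y_1)$ approximating $(X,Y)$ in this way has depth at least $Cr-\e$. By Corollary~\ref{cor:good}, it has good depth at least $(C-O(1))r$ in an $O(\e)$-matching, where the implied constants do not depend on $C$. For large $C$, Proposition~\ref{prop:general} gives $D(X_1\wedge r,Y_1\wedge r)=O(\e)$, and the result follows.
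\end{proof}

\section{Length Spaces and Bi-Lipschitz Maps}\label{sec:lip}

\subsection{Length Spaces}

\begin{proof}[Proof of Theorem A]
Let $R\in\cR(X\wedge r,Y\wedge r)$ have distortion $\dl<r/2$, and let $(x,y),(x',y')\in R$. Divide a shortest path from $x$ to $x'$ into at most $1+2|xx'|/r$ arcs of length at most $r/2$, and choose points of $Y$ corresponding to the division points. The distance between consecutive chosen points exceeds the length of the respective arc by at most $\dl$. Hence $|yy'|\le|xx'|+\dl(1+2|xx'|/r)$. By symmetry,
$$
D(X,Y)\le\dl\Bigl(1+\frac2r\max\{\diam X,\diam Y\}\Bigr).
$$
By Main Theorem, we can take $r=r_m/C$ and $\dl=o(r_m)$. Thus $D(X,Y)=0$.
\end{proof}

\subsection{Lifting to Pseudometrics}\label{subsec:lift}

Let $f\colon U\to V$ be as in Theorem B. Put $\eta=4C^2\theta$, and choose $\theta_0$ so that $\eta\le1/1000$. Fix $X\in U$ and $r_0>0$ such that $B_{10Cr_0}(X)\subset U$ and $B_{10Cr_0}(f(X))\subset V$. If $U=V=\cM$, then $r_0$ is arbitrary.

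Let $Z\in B_{2r_0}(X)$ and $0<r\le r_0$. The restriction of $f$ to $B_{2Cr}(Z)$ has distortion at most $4C\theta r$, and its image contains $B_{Cr}(f(Z))$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:scale}
D\bigl(Z\wedge r,\,f(Z)\wedge r\bigr)\le\eta r.
\end{equation}
The correspondence realizing this estimate may depend on $r$. Labels allow us to choose one for all scales.

\begin{lem}\label{lem:lift}
Let $\Omega$ be a convex set of pseudometrics on $\{1,\ldots,n\}$, $n\ge2$, with $\Pi(\Omega)\subset B_{r_0}(X)$. Then there is a $(1+\theta)$-Lipschitz map $F$ from $\Omega$ to the pseudometrics on the same set such that $\Pi\circ F=f\circ\Pi$ and
$$
\|F(\rho)\wedge r-\rho\wedge r\|\le400\eta r\quad\text{for all }\rho\in\Omega,\ 0<r\le r_0.
$$
\end{lem}

\begin{proof}
For $\rho\in\Omega$ and $0<t\le r_0/10$ put $Z=Z(\rho,t)=(\rho+10t)[\kappa,t]\in B_{2r_0}(X)$. By~\eqref{eq:scale}, $f(Z)$ is covered by $\#Z$ sets of diameter at most $\eta r$ for arbitrarily small $r$, so $\#f(Z)\le\#Z$. Now~\eqref{eq:scale} with $r=10t$ and Lemma~\ref{lem:bij} show that $f(Z)$ is $(2t,9t)$-labeled with $n$ clusters and has $\sep f(Z)\ge t/2$. Put $F_t(\rho)=\bigl(\ell_{ij}(f(Z))\bigr)_{i\ne j}$.

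If $(\rho',t')$ is close to $(\rho,t)$, then an optimal correspondence between $f(Z(\rho,t))$ and $f(Z(\rho',t'))$ is a bijection preserving labels. Hence
$$
\|F_t(\rho)-F_{t'}(\rho')\|\le(1+\theta)\bigl(\|\rho-\rho'\|+10|t-t'|\bigr)
$$
locally, and by convexity globally. So $F=\lim_{t\to0}F_t$ exists, is $(1+\theta)$-Lipschitz, and $\|F-F_t\|\le20t$. By Remark~\ref{rk:labels}, the distances between the $i$th and the $j$th clusters of $f(Z)$ differ from $F(\rho)(i,j)$ by at most $24t$. Letting $t\to0$, we see that $F(\rho)$ is a pseudometric representing $f(\Pi(\rho))$.

Given $r$, take any $t>0$ with $10\eta r\le t\le r/100$. By~\eqref{eq:scale}, there is a correspondence between $Z\wedge r$ and $f(Z)\wedge r$ of distortion at most $t/10$. It is a bijection which takes clusters into clusters, so it preserves labels. Therefore $\|F(\rho)\wedge r-\rho\wedge r\|\le24t+t/10+10t\le40t$. It remains to let $t\to10\eta r$.
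\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Lemma~\ref{lem:lift} to a single pseudometric representing a finite $1/m$-net in $X$. Composing with optimal correspondences, we get $R_m\in\cR(X,f(X))$ whose distortion for the metrics truncated at $r$ is at most $400\eta r+O(1/m)$, simultaneously for all $r\le r_0$. A subsequence of the closures of $R_m$ converges in the Hausdorff metric to a correspondence $R$, for which this distortion is at most $400\eta r$.

For $(x,y),(x',y')\in R$ put $a=\min\{|xx'|,r_0\}$ and $b=\min\{|yy'|,r_0\}$. Unless $a=b=0$, take $r=\max\{a,b\}$. We get $|a-b|\le400\eta\max\{a,b\}$. Since $400\eta<1/2$, the correspondence $R$ is a bijection, and it is $(1+800\eta)$-bi-Lipschitz between $X\wedge r_0$ and $f(X)\wedge r_0$.
\end{proof}

\section{Classification of Local Isometries}\label{sec:isom}

\subsection{Shears}

\begin{dfn}\label{dfn:adm}
A \emph{shear\/} of $X\in\cM$ is a pair of symmetric locally constant functions $\s\colon X\times X\to\{\pm1\}$ and $c\colon X\times X\to\R$, equal to $(1,0)$ on the diagonal, such that $\s(x,x')|xx'|+c(x,x')$ is a metric. Denote the resulting space by $X^{\s,c}$. The shear is \emph{admissible\/} if
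\begin{enumerate}
\item[(a)] $X$ and $X^{\s,c}$ have the same self-isometries, and these preserve $\s$;
\item[(b)] a triangle with distinct vertices is degenerate in $X$ if and only if it is degenerate in $X^{\s,c}$, and in this case $\s=-1$ exactly on those of its sides which are the longest in one of the two metrics but not in the other.
\end{enumerate}
\end{dfn}

The identity map $X\to X^{\s,c}$ is a homeomorphism, and it is isometric on each connected component. Condition (b) has the following meaning. Near a triple of positive side lengths, the cone in $\R^3$ defined by the triangle inequalities is either the whole space or a half-space. The inner normal of this half-space has the entry $-1$ at the longest side and $1$ at the other two. So (b) says that, for every triangle, the affine map of $\R^3$ defined by $(\s,c)$ takes the germ of this cone at the old side lengths onto its germ at the new ones.

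By compactness, $\s$ and $c$ do not change when their arguments move by less than some fixed positive amount. Hence any $R\in\cR(X,Z)$ of sufficiently small distortion transports them to well-defined locally constant functions on $Z\times Z$. Let $Z_R^{\s,c}$ be the set $Z$ with the function $\s|zz'|+c$. We say that a map $f$ is \emph{given by the shear near $X$\/} if $Z_R^{\s,c}$ is a metric space isometric to $f(Z)$ whenever $Z\in\cM$ and $\dis R$ is small enough.

\begin{lem}\label{lem:unique}
Suppose that two shears of $X$ define metric spaces $Z_R^{\s,c}$ and $Z_R^{\s',c'}$ whenever $\dis R<\dl$. Let $\mathcal O$ be a nonempty open subset of $\{Z\in\cM:D(X,Z)<\dl\}$. If these two spaces are isometric for all $Z\in\mathcal O$ and all $R$ with $\dis R<\dl$, then the shears coincide.
\end{lem}

\begin{proof}
Take a finite $W\in\mathcal O$ and $R\in\cR(X,W)$ with $\dis R<\dl$. Consider $Z=(W+u)[\kappa,t]$ with the induced correspondence, where $u,t>0$ are small. Both sheared spaces are labeled, and their clusters are the blocks. An isometry between them preserves labels. So $\s(|ww'|+u)+c=\s'(|ww'|+u)+c'$ for all $w\ne w'$ and all small $u$, whence $\s=\s'$ and $c=c'$.
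\end{proof}

\subsection{Every Local Isometry Is Given by a Shear}

As in~\cite{IT}, we use the following theorem of F.~John~\cite[Theorem~IV]{John}: an isometry from a connected open subset of a real Banach space onto an open subset of another one is the restriction of an affine isometry. Recall also that the linear isometries of the maximum norm on $\R^N$ are the signed permutations of coordinates.

\begin{prop}\label{prop:shear}
An isometry $f\colon U\to V$ between open subsets of $\cM$ is given by a shear near every $X\in U$.
\end{prop}

\begin{proof}
Choose $r_0$ as in Section~\ref{subsec:lift}, now with $\theta=\eta=0$, and put $\dl=r_0/4$. Let $X_1,\ldots,X_q$ be the classes of the equivalence relation on $X$ generated by $|xx'|\le\dl$. They are clopen. For $m\ge8$ with $2/m<\dl$, take a finite $1/m$-net in $X$ and list each of its points $m$ times, obtaining $x_1,\ldots,x_n$. Put $\rho_0(a,b)=|x_ax_b|$, and let $\Omega\subset\R^{n(n-1)/2}$ be the set of pseudometrics $\rho$ with $\|\rho-\rho_0\|<2\dl$. Lemma~\ref{lem:lift} gives a $1$-Lipschitz map $F$ on $\Omega$ with $\Pi\circ F=f\circ\Pi$ and $F(\rho)\wedge r_0=\rho\wedge r_0$.

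(1) \emph{The map $F$ is affine.} Let $\Omega^g\subset\Omega$ consist of the metrics with strict triangle inequalities and without nontrivial isometries. A nontrivial permutation of the indices moves at least $n-2$ pairs, so its fixed subspace has codimension at least $2$. Thus $\Omega^g$ is obtained from the interior of the convex set $\Omega$ by removing finitely many such subspaces. It is open, connected, and dense in $\Omega$.

By Lemma~\ref{lem:canon}, $\Pi$ preserves distances near each point of $\Omega^g$. There we have
$$
\|\rho-\rho'\|=D\bigl(\Pi F(\rho),\Pi F(\rho')\bigr)\le\|F(\rho)-F(\rho')\|\le\|\rho-\rho'\|.
$$
So $F$ is isometric on small balls in $\Omega^g$, and their images are open by invariance of domain. By John's theorem, connectedness, and continuity, on the whole of $\Omega$ we have
$$
F(\rho)(e)=\s_e\,\rho(\pi e)+c_e,
$$
where $e$ runs over the unordered pairs $ab$ of distinct indices, $\pi$ is a permutation of these pairs, and $\s_e=\pm1$.

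(2) \emph{The coefficients.} Call distinct indices $a,a'$ \emph{neighbors\/} if $\rho_0(aa')<2\dl$. For neighbors, $\rho(aa')<r_0$ on $\Omega$, so $F(\rho)(aa')=\rho(aa')$. Thus $\pi(aa')=aa'$, $\s_{aa'}=1$, and $c_{aa'}=0$.

Gluing $a$ to $a'$ changes $\rho_0$ by less than $2\dl$. Hence $\Omega$ contains a nonempty relatively open subset of the linear space
$$
H=\{\rho:\rho(aa')=0,\ \rho(ab)=\rho(a'b)\text{ for all }b\ne a,a'\}.
$$
On this subset the pseudometric $F(\rho)$ vanishes at $aa'$, so $F(\rho)(ab)=F(\rho)(a'b)$ for $b\ne a,a'$. The only distinct coordinates that agree up to sign on $H$ are those of the form $ab'$ and $a'b'$. Therefore
\begin{equation}\label{eq:coef}
\{\pi(ab),\pi(a'b)\}=\{ab',a'b'\}\text{ for some }b',\qquad\s_{ab}=\s_{a'b},\qquad c_{ab}=c_{a'b}.
\end{equation}
Let $x_a\ne x_b$, and choose two more indices $a',a''$ with $x_{a'}=x_{a''}=x_a$. By~\eqref{eq:coef}, $\pi(ab)$ meets both $\{a,a'\}$ and $\{a,a''\}$. It differs from $a'a''=\pi(a'a'')$, so it contains $a$. Likewise it contains $b$. Hence $\pi$ is the identity.

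Any two indices whose points lie in one class $X_i$ are joined by a chain of neighbors. By~\eqref{eq:coef}, the coefficients $(\s_{ab},c_{ab})$ depend only on the classes of $x_a$ and $x_b$, and they equal $(1,0)$ when these classes coincide.

(3) \emph{Passing to the limit.} We have obtained two $q\times q$ matrices $\s^m$ and $c^m$. The entries of $c^m$ are bounded uniformly in $m$, since $F(\rho_0)$ represents a space within $2/m$ of $f(X)$. Along a subsequence, $\s^m=\s$ is constant and $c^m\to c$.

Let $R\in\cR(X,Z)$, $\dis R<\dl$. For each $a$ choose $z_a\in Z$ corresponding to a point within $1/m$ of $x_a$. Since every point of the net is listed $m$ times, we can arrange that the $z_a$ include the first $m$ terms of a fixed dense sequence in $Z$. The pseudometric $\rho_m(a,b)=|z_az_b|$ lies in $\Omega$, and $\Pi(\rho_m)\to Z$. Moreover, $F(\rho_m)=\s\rho_m+c^m$. In the limit, $\s|zz'|+c$ is a pseudometric on $Z$ whose truncation at $r_0$ coincides with that of $|zz'|$. So it is a metric, and $Z_R^{\s,c}=\lim\Pi F(\rho_m)=\lim f(\Pi(\rho_m))=f(Z)$.
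\end{proof}

\subsection{Proof of Theorem C}

By Proposition~\ref{prop:shear} and Lemma~\ref{lem:unique}, the germ at $X$ of an isometry $f$ is given by a unique shear $(\s,c)$. Put $Y=X^{\s,c}=f(X)$.

\emph{This shear is admissible.} The inverse map is given by a shear $(\s',c')$ of $Y$. A correspondence $R\in\cR(X,Z)$ of small distortion has the same distortion when viewed as a correspondence between $Y$ and $Z_R^{\s,c}$. So the shear $(\s'\s,\s'c+c')$ gives the identity map, and it is trivial by Lemma~\ref{lem:unique}. Thus $f^{-1}$ is given by the inverse formula.

Composing $R$ with a self-isometry $g$ of $X$ does not change its distortion. Hence the pull-back of $(\s,c)$ by $g$ also gives $f$, and so it equals $(\s,c)$. Therefore $g$ preserves $\s$ and is an isometry of $Y$. The same argument for $f^{-1}$ completes the proof of (a).

Let $x_1,x_2,x_3\in X$ be distinct, and let $\rho$ be a metric on $\{1,2,3\}$ with $\bigl|\rho(i,j)-|x_ix_j|\bigr|\le\gamma$, where $\gamma>0$ is small. Extend both metrics to $Z=X\sqcup\{1,2,3\}$ by $|ix|=\min_j\bigl(\rho(i,j)+\gamma+|x_jx|\bigr)$. The retraction $Z\to X$, $i\mapsto x_i$, has distortion at most $\gamma$. Since the sheared space $Z$ is a metric space, $\s\rho+c$ satisfies the triangle inequalities. The same holds for the inverse shear, so the two germs of the cone of triangles correspond to each other. This is (b).

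\emph{Every admissible shear gives an isometry.} Let $(\s,c)$ be admissible and $Y=X^{\s,c}$. First we show that $Z_R^{\s,c}$ is a metric space when $\dis R$ is small. Its distances are within $\dis R$ of the corresponding distances in $Y$. The latter are bounded away from zero wherever $(\s,c)\ne(1,0)$, which gives positivity.

Suppose that a triangle inequality fails along a sequence with $\dis R\to0$. We may assume that the corresponding triples in $X$ converge to a triple $x,x',x''$ with $|xx''|=|xx'|+|x'x''|$ in $Y$. Eventually $\s$ and $c$ take the same values as on the limit triple. If the three points are distinct, this contradicts (b). Otherwise $x=x'$ or $x'=x''$. Then one side of the violating triangle is unchanged, the other two are transformed by the same formula, and the violated inequality follows from a triangle inequality in $Z$. This is a contradiction again. The new metric is continuous on $Z\times Z$, so $Z_R^{\s,c}$ is compact.

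Let $R\in\cR(X,Z)$ and $R'\in\cR(X,Z')$ have small distortions, and let $S\in\cR(Z,Z')$ be optimal. Their composition is a self-correspondence of $X$ of small distortion. By compactness of the space of closed subsets of $X\times X$, it lies in a prescribed neighborhood of the graph of some isometry once the distortions are small enough. By (a), isometries preserve both $\s$ and $c$. Hence the transported functions agree on pairs related by $S$, and shearing does not change $\dis S$. Thus $Z\mapsto Z_R^{\s,c}$ is a well-defined $1$-Lipschitz map near $X$ which takes $X$ to $Y$. The inverse shear of $Y$ is admissible too and gives the inverse map. So we get an isometry between small open balls around $X$ and $Y$.

\emph{The last assertion.} Let $U$ be connected, and let $U_0$ be the set of its points near which $f$ is the identity. A connected space has only the trivial shear, so $U_0$ is nonempty. It is open by definition, and it is closed in $U$ by Proposition~\ref{prop:shear} and Lemma~\ref{lem:unique}. Hence $U_0=U$. \qed

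\begin{rk}
Let $X$ have $n\ge3$ points, no nontrivial isometries, and no degenerate triangles. By Theorem C, the group of germs of isometries fixing $X$ has order $2^{n(n-1)/2}\,n!$: the signs are arbitrary, and the new metric is any renumbering of the old one. So the group of permutations found in~\cite{ITloc} is extended by sign changes, and there are no other local symmetries fixing $X$.
\end{rk}

\begin{thebibliography}{99}

\bibitem{BBI} D.~Burago, Yu.~Burago, S.~Ivanov, \emph{A Course in Metric Geometry}, Graduate Studies in Mathematics 33, AMS, Providence, RI, 2001.

\bibitem{MO} N.~Schweber, \emph{On the global structure of the Gromov--Hausdorff metric space}, MathOverflow question, with an answer by G.~Lowther, 2015.

\bibitem{IT} A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{Isometry group of Gromov--Hausdorff space}, Mat. Vesnik \textbf{71} (2019), no.~1--2; arXiv:1806.02100.

\bibitem{ITloc} A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{Local structure of Gromov--Hausdorff space near finite metric spaces in general position}, arXiv:1611.04484, 2016.

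\bibitem{Ishiki} Y.~Ishiki, \emph{The topology of Gromov--Hausdorff space}, arXiv:2609.09639, 2026.

\bibitem{Centres} \emph{Centres of balls in the Gromov--Hausdorff class. Uniqueness and stabilization}, arXiv:2612.33117, 2026.

\bibitem{INT} A.~O.~Ivanov, N.~K.~Nikolaeva, A.~A.~Tuzhilin, \emph{The Gromov--Hausdorff metric on the space of compact metric spaces is strictly intrinsic}, Math. Notes \textbf{100} (2016), 883--885.

\bibitem{Royden} H.~L.~Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in: Advances in the Theory of Riemann Surfaces, Ann. of Math. Studies 66, Princeton, 1971, 369--383.

\bibitem{Jarosz} K.~Jarosz, \emph{Nonlinear generalizations of the Banach--Stone theorem}, Studia Math. \textbf{93} (1989), 97--107.

\bibitem{DM} B.~Dushnik, E.~W.~Miller, \emph{Partially ordered sets}, Amer. J. Math. \textbf{63} (1941), 600--610.

\bibitem{IIT} A.~Ivanov, S.~Iliadis, A.~Tuzhilin, \emph{Realizations of Gromov--Hausdorff distance}, arXiv:1603.08850, 2016.

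\bibitem{MSS} F.~M\'emoli, A.~Sidiropoulos, K.~Singhal, \emph{Sketching and clustering metric measure spaces}, arXiv:1801.00551, 2018.

\bibitem{ITgen} A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{Isometric embeddings of bounded metric spaces in the Gromov--Hausdorff class}, Sb. Math. \textbf{213} (2022), 1400--1414.

\bibitem{ER} P.~Erd\H{o}s, A.~R\'enyi, \emph{Asymmetric graphs}, Acta Math. Acad. Sci. Hungar. \textbf{14} (1963), 295--315.

\bibitem{John} F.~John, \emph{On quasi-isometric mappings, I}, Comm. Pure Appl. Math. \textbf{21} (1968), 77--110.

\end{thebibliography}

\end{document}
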